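\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\uparrow}
\newcommand{\dw}{\downarrow}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\GL}{\Gamma_{\mathrm L}}
\newcommand{\GR}{\Gamma_{\mathrm R}}
\newcommand{\mL}{\mu_{\mathrm L}}
\newcommand{\mR}{\mu_{\mathrm R}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
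\newcommand{\cX}{\mathcal X}
\newcommand{\tf}{\tilde f}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\agm}{agm}
\DeclareMathOperator{\cn}{cn}

\title[The boundary-driven Hubbard chain]{Current, density profile and pair condensation\\ in the boundary-driven Hubbard chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Hubbard chain of length $N$ with a particle source at one end and a sink at the other. Its steady state has a matrix product form due to Prosen and to Popkov and Prosen, and it has been predicted to carry a current of order $N^{-2}$ and a universal cosine density profile. We determine its large $N$ behavior for every nonzero interaction and all boundary rates and potentials. We prove the $N^{-2}$ law and compute the constant. The density profile is the square of a Jacobi elliptic function, and is a cosine only under an explicit condition on the boundary parameters. We also prove that singly occupied sites disappear from the bulk, that the steady state has $\eta$-pairing off-diagonal long-range order, and that the density satisfies a large deviation principle with an explicit nonlocal rate function.
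\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}
For exclusion processes between two reservoirs, the matrix product ansatz of \cite{DEHP} gives a detailed macroscopic picture of the steady state. It yields the current, the density profile, and the large deviations of the profile \cite{DLS}. The quantum counterparts of these systems are chains driven at their ends by Lindblad dissipators; see \cite{Pro15} for a review. Prosen \cite{Pro11} found a matrix product steady state for the XXZ chain with a source and a sink. At the isotropic point he derived from it a current of order $N^{-2}$ and a cosine magnetization profile. Bu\v ca and Prosen \cite{BP} later computed multipoint correlations by a formal continuum expansion, and found that the transverse ones do not decay.

The basic model of interacting electrons is the Hubbard chain. Prosen and \v Znidari\v c \cite{PZ} observed numerically that, between a source and a sink, it also has a current of order $N^{-2}$ and a cosine profile. Its exact steady state was then constructed by Prosen \cite{Pro14} for equal boundary rates, and by Popkov and Prosen \cite{PP} for arbitrary boundary rates and potentials. The closing discussion of \cite{PP} asserts that the $N^{-2}$ law and the cosine profile follow from this solution and are universal, and defers the details. We know of no derivation of either statement, and of no prediction for the constant in the current. In contrast with the XXZ chain, a single matrix element of the Hubbard solution can be a sum of exponentially many complex terms.

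In this paper we carry out the thermodynamic limit for all these parameters and every nonzero interaction. The $N^{-2}$ law holds, with a constant given by an arithmetic-geometric mean. The cosine profile, however, is not universal: it is one member of a family of elliptic profiles selected by the boundaries. We also identify the limiting state. Although the reservoirs move single electrons incoherently, every site in the bulk is either empty or doubly occupied with probability tending to one. The pairs have off-diagonal long-range order of the $\eta$-pairing type introduced by C.~N.~Yang \cite{Yang}. Steady states with such order have been obtained before by heating the spin degrees of freedom \cite{TBCJ}, and by a jump operator designed to act on pairs \cite{Zhang}.

Our proofs write the steady state in terms of a probability measure on two layers of particle configurations, in the spirit of the two-layer representations of classical open systems in \cite{ED,BCY,BZ}. The key observation is that the matrix linking consecutive sites has rank one to leading order when the two layers are far apart, and that this leading term annihilates singly occupied sites.

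\subsection*{Outline of the introduction}
Section \ref{subsec:model} defines the model, and Section \ref{subsec:mpa} recalls its matrix product steady state. The new results are stated in Sections \ref{subsec:current}, \ref{subsec:local} and \ref{subsec:ldp}, which concern the current, the local state and the large deviations.

\subsection{The boundary-driven Hubbard chain}\label{subsec:model}
Let $N\ge2$. Let $c_{j,s}$, for $1\le j\le N$ and $s\in\{\up,\dw\}$, be fermionic annihilation operators, and put $n_{j,s}=c_{j,s}^\dagger c_{j,s}$. The Hamiltonian is $H=H_0+\sum_s(\mL n_{1,s}+\mR n_{N,s})$, where
\[
H_0=\sum_{j=1}^{N-1}\sum_s\big(c_{j,s}^\dagger c_{j+1,s}+c_{j+1,s}^\dagger c_{j,s}\big)
+U\sum_{j=1}^N\big(n_{j,\up}-\tfrac12\big)\big(n_{j,\dw}-\tfrac12\big).
\]
The substitution $c_{j,s}\mapsto(-1)^jc_{j,s}$ reverses the sign of the hopping term and does not affect our asymptotic results. The density matrix evolves with generator
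\[
\cL\varrho=-\ii[H,\varrho]+\sum_F\Big(F\varrho F^\dagger-\tfrac12F^\dagger F\varrho-\tfrac12\varrho F^\dagger F\Big),
\]
where $F$ runs over the four jump operators $\sqrt{\GL}\,c_{1,s}^\dagger$ and $\sqrt{\GR}\,c_{N,s}$. Throughout the paper the parameters are fixed and satisfy
\begin{equation}\label{eq:assumption}
U\in\mathbb R\setminus\{0\},\qquad \GL,\GR>0,\qquad \mL,\mR\in\mathbb R.
\end{equation}
The steady state $\varrho_N$ is the density matrix with $\cL\varrho_N=0$. We write $\langle O\rangle_N=\tr(O\varrho_N)$.

For $x=(x_j^s)\in\{0,1\}^{2N}$, let $\ket x=\prod_j(c_{j,\up}^\dagger)^{x_j^\up}\prod_j(c_{j,\dw}^\dagger)^{x_j^\dw}\ket\emptyset$, with both products in increasing order of $j$. This basis identifies the Fock space with $(\mathbb C^2\otimes\mathbb C^2)^{\otimes N}$. On the $\up$ factor of a site we use $\sigma^+=\ket1\bra0$, $\sigma^-=\ket0\bra1$ and $\sigma^z=2n_\up-1$. The same operators on the $\dw$ factor are $\tau^\pm$ and $\tau^z$. We put $P=\sigma^z\tau^z$.

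\subsection{Matrix product ansatz for the steady state}\label{subsec:mpa}
Set
\[
a=\mL+\tfrac\ii2\GL,\qquad b=-\mR+\tfrac\ii2\GR,\qquad \beta=a+b,\qquad \nu=U/\beta,\qquad z=\GL/\GR.
\]
All five numbers are nonzero by \eqref{eq:assumption}.

\begin{definition}\label{def:lax}
The auxiliary space has basis $\ket{k;mm'}$, where $k\ge0$ and $m,m'\in\{0,1\}$. We abbreviate $\ket{k^+}=\ket{k;00}$ and, for $k\ge1$, $\ket{k^-}=\ket{k-1;11}$. Let
\[
\ell^\sigma=\begin{pmatrix}1&\sigma^+\\ \beta\sigma^-&D^\sigma\end{pmatrix},
\qquad D^\sigma=a(1-n_\up)+b\,n_\up,
\]
act on the label $m$, and let the analogous matrix $\ell^\tau$ act on $m'$. The Lax operator $L$ preserves $k$, and equals $P^k\ell^\sigma\ell^\tau$ on the block with label $k$.

The operator $X$ acts on the auxiliary space only. It fixes $\ket{0^+}$ and multiplies $\ket{k;01}$ and $\ket{k;10}$ by $(-1)^k$. For $k\ge1$ it acts in the basis $(\ket{k^-},\ket{k^+})$ by
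\begin{equation}\label{eq:X}
X^{(k)}=(-1)^{k+1}\big(k\nu\,uv^T+E\big),\qquad
u=\begin{pmatrix}1\\ab\end{pmatrix},\quad
v=\begin{pmatrix}1\\1\end{pmatrix},\quad
E=\begin{pmatrix}1&0\\ab-1&-1\end{pmatrix}.
\end{equation}
\end{definition}

\begin{theorem}[\cite{Pro14,PP}]\label{thm:mpa}
The steady state is unique, and
\[
\varrho_N=\frac{\Omega\,z^{\cN}\,\Omega^\dagger}{Z_N},\qquad
\Omega=\bra{0^+}L_1XL_2X\cdots XL_N\ket{0^+}.
\]
Here $L_j$ is $L$ acting on site $j$, $\cN=\sum_{j,s}n_{j,s}$, and $Z_N=\tr(\Omega z^\cN\Omega^\dagger)$.
\end{theorem}

Our normalization differs from that of \cite{PP}. Since the constants below depend on it, we include a proof in Section \ref{subsec:proof mpa}.

\subsection{The current}\label{subsec:current}
The stationary current of either species equals its injection rate,
\[
J_N=\GL\langle1-n_{1,\up}\rangle_N.
\]
The boundaries enter our results through the quantities
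\[
A=\sqrt{1+\frac{4\mL^2}{\GL^2}},\qquad
B=\sqrt{1+\frac{4\mR^2}{\GR^2}},\qquad
R=\frac{1+\mL^2}{\GL}+\frac{1+\mR^2}{\GR}+\frac{\GL+\GR}4.
\]

\begin{theorem}\label{thm:current}
Assume \eqref{eq:assumption}, and let $\agm$ denote the arithmetic-geometric mean. Then
\[
\lim_{N\to\infty}N^2J_N=\frac{\pi^2R}{U^2\agm(A,B)^2}.
\]
\end{theorem}

The proof is in Section \ref{subsec:proof current}. In the setting of \cite{Pro14}, where $\GL=\GR=\Gamma$ and $\mL=\mR=0$, the limit is $\pi^2(4+\Gamma^2)/(2\Gamma U^2)$.

\subsection{Density profile and pair condensation}\label{subsec:local}
Put $g=B/A$ and
\begin{equation}\label{eq:K}
K=\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos^2\theta+g^2\sin^2\theta}}=\frac{\pi}{2\agm(1,g)},
\end{equation}
where the second equality is Gauss's formula. Define $\theta:[0,1]\to[0,\pi/2]$ by
\begin{equation}\label{eq:theta}
\theta'=K\sqrt{\cos^2\theta+g^2\sin^2\theta},\qquad\theta(0)=0.
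\end{equation}
Then $\theta(1)=\pi/2$, and $\cos\theta(t)=\cn(Kt\,|\,1-g^2)$ is a Jacobi elliptic function. We write $\theta_j=\theta(j/N)$. The pair operators are $\eta_j=(-1)^jc_{j,\dw}c_{j,\up}$.

\begin{theorem}\label{thm:local}
Assume \eqref{eq:assumption}. Fix $\delta\in(0,1/2)$, and let $\Lambda_N=\mathbb Z\cap[\delta N,(1-\delta)N]$.
\begin{enumerate}
\item In the state $\varrho_N$, the probability that some site of $\Lambda_N$ is singly occupied is $O(1/N)$.
\item Uniformly over disjoint sets $I,I',I''\subset\Lambda_N$ of bounded size,
\[
\Big\langle\prod_{j\in I}\eta_j^\dagger\prod_{j\in I'}\eta_j\prod_{j\in I''}n_{j,\up}\Big\rangle_N
=\mathbf 1_{|I|=|I'|}\prod_{j\in I\cup I'}\sin\theta_j\cos\theta_j\prod_{j\in I''}\cos^2\theta_j+o(1).
\]
\end{enumerate}
In particular, for distinct $t,t'\in(0,1)$,
\[
\langle n_{\lfloor Nt\rfloor,s}\rangle_N\to\cn^2(Kt\,|\,1-g^2),\qquad
\langle\eta_{\lfloor Nt\rfloor}^\dagger\eta_{\lfloor Nt'\rfloor}\rangle_N\to\tfrac14\sin2\theta(t)\,\sin2\theta(t')>0.
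\]
\end{theorem}

We prove this in Sections \ref{subsec:defects} and \ref{subsec:proof local}. The limits in (2) are the correlations of the pure product state $\prod_j(\sin\theta_j+e^{\ii\phi}\cos\theta_j\,\eta_j^\dagger)\ket\emptyset$, averaged over a single uniform phase $\phi$. They depend neither on the size nor on the sign of $U$.

\begin{remark}
If $|\mL|/\GL=|\mR|/\GR$, then $g=1$ and the profile is $(1+\cos\pi t)/2$, as predicted in \cite{PZ,PP}. In all other cases the prediction of \cite{PP} fails, since the limiting density at the midpoint is $\cn^2(K/2\,|\,1-g^2)=B/(A+B)\ne1/2$.
\end{remark}

\begin{remark}
Remark (vi) of \cite{Pro14} reports the value $3N/8$ for the squared total spin, which might suggest a positive density of singly occupied sites. That formula does not hold at positive coupling. For $N=2$, in the setting of \cite{Pro14}, Theorem \ref{thm:mpa} gives $3(4+\Gamma^2)/\big((4+\Gamma^2)^2+\Gamma^2U^2\big)$, which tends to $3/4$ as $\Gamma\to0$.
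\end{remark}

\subsection{Large deviations of the density}\label{subsec:ldp}
Let $\cX$ be the set of Lipschitz functions $f$ on $[0,1]$ with $f(0)=0$ and $0\le f'\le1$. It is compact in the uniform topology. A measurement of all occupation numbers in the state $\varrho_N$ gives a random configuration $x$. Let $f_N\in\cX$ be the linear interpolation of $f_N(j/N)=N^{-1}\sum_{i\le j}x_i^\up$.

Put $\psi(\rho)=\rho\log\rho+(1-\rho)\log(1-\rho)$. For $f,\tf\in\cX$ with $f\ge\tf$ and $f(1)=\tf(1)$, define
\[
\cF(f,\tf)=\int_0^1\Big[\psi(f')+\psi(\tf')-(f'+\tf')\log g-2\log(f-\tf)\Big]dt.
\]
For all other pairs set $\cF=+\infty$.

\begin{theorem}\label{thm:ldp}
Assume \eqref{eq:assumption}. Then $f_N$ satisfies a large deviation principle in $\cX$ with speed $N$ and rate function
\[
\mathcal I(f)=\inf_{\tf\in\cX}\cF(f,\tf)-2-2\log K.
\]
Its only zero is $f_*(t)=\int_0^t\cos^2\theta$. Moreover, for every $r>0$, the probability that at least $rN$ sites are singly occupied decays faster than any exponential in $N$.
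\end{theorem}

This is proved in Section \ref{subsec:proof ldp}. By the last assertion, the profile of the total charge divided by two obeys the same principle.

\subsection*{Outline of the paper}
Section \ref{sec:2} verifies the matrix product ansatz, introduces the two-layer measure and estimates its weights. Section \ref{sec:3} analyzes this measure on the exponential scale and then on the local scale, and deduces the asymptotics of the current.

\section{Matrix product ansatz and the two-layer measure}\label{sec:2}
We prove Theorem \ref{thm:mpa} in Section \ref{subsec:proof mpa} and define the two-layer measure in Section \ref{subsec:two layer}. Section \ref{subsec:estimates} contains the two estimates on which the asymptotic analysis rests.

\subsection{The steady state: Proof of Theorem \ref{thm:mpa}}\label{subsec:proof mpa}
The bulk computation follows the scheme of \cite{PP}. We treat the boundaries through an intertwining relation, as in \cite{Pro11,Pro14} and in the absorber method of \cite{SRZ,YLBRC}. Uniqueness is Frigerio's argument \cite{Fri}.

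\smallskip\noindent\emph{Step 1: one species.}
In the basis $\ket x$, the operator $H_0$ is the sum of $UP/4$ over the sites and of $h^\sigma+h^\tau$ over the bonds, where $h^\sigma=\sigma_1^+\sigma_2^-+\sigma_1^-\sigma_2^+$ and $h^\tau$ is analogous. Let $e_{ij}$ and $e'_{ij}$ be the matrix units acting on the labels $m$ and $m'$. We drop the superscript $\sigma$ and use $D=\frac12\beta+\frac12(b-a)\sigma^z$. Multiplying out the $2\times2$ matrices gives
\begin{align*}
[h,\ell_1e_{00}\ell_2]&=\sigma_1^ze_{11}\ell_2-\ell_1e_{11}\sigma_2^z,\\
[h,\ell_1e_{11}\ell_2]&=-\sigma_1^zD_1e_{00}\ell_2+\ell_1e_{00}\sigma_2^zD_2,\\
[h,\ell_1e_{10}\sigma_2^z\ell_2]&=-\sigma_1^+e_{11}\sigma_2^z\ell_2-\ell_1e_{00}\sigma_2^+,\\
[h,\ell_1e_{01}\sigma_2^z\ell_2]&=-\beta\sigma_1^-e_{00}\sigma_2^z\ell_2+\beta\ell_1e_{11}\sigma_2^-.
\end{align*}

\smallskip\noindent\emph{Step 2: the bulk relation.}
Put $w=(-1)^k$, $\alpha_k=(-1)^k(1-k\nu ab)$ and $\gamma_k=(-1)^k(1+(k+1)\nu)$. The nonzero blocks of $X$ with respect to the label $k$ are
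\begin{gather*}
X_{k,k}=\alpha_ke_{00}e'_{00}+w(e_{00}e'_{11}+e_{11}e'_{00})+\gamma_ke_{11}e'_{11},\\
X_{k,k+1}=p_ke_{10}e'_{10},\qquad X_{k+1,k}=q_ke_{01}e'_{01},
\end{gather*}
where $p_k,q_k$ are the off-diagonal entries of $X^{(k+1)}$. Since $\det X^{(k)}=-1$, the inverse $X^{-1}$ has the same form with $(\alpha_k,\gamma_k)$ replaced by $(-\gamma_{k-1},-\alpha_{k+1})$. This includes $k=0$, as $\gamma_{-1}=-1$.

The operator $h^\sigma$ commutes with $\sigma_1^z\sigma_2^z$. So Step 1 gives $[h^\sigma,L_1XL_2]=\sA_1^\sigma L_2-L_1\sB_2^\sigma$, where
\begin{align*}
\sA_{k,k}^\sigma&=P^k\sigma^z\big[e_{11}\ell^\tau\diag(\alpha_k,w)-D^\sigma e_{00}\ell^\tau\diag(w,\gamma_k)\big],\\
\sB_{k,k}^\sigma&=P^k\sigma^z\big[e_{11}\diag(\alpha_k,w)\ell^\tau-D^\sigma e_{00}\diag(w,\gamma_k)\ell^\tau\big],
\end{align*}
with the diagonal matrices acting on $m'$, and
\begin{align*}
\sA_{k,k+1}^\sigma&=-p_kP^k\sigma^+e_{11}\ell^\tau e'_{10},&
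\sB_{k,k+1}^\sigma&=p_kP^{k+1}\sigma^+e_{00}e'_{10}\ell^\tau,\\
\sA_{k+1,k}^\sigma&=-\beta q_kP^{k+1}\sigma^-e_{00}\ell^\tau e'_{01},&
\sB_{k+1,k}^\sigma&=\beta q_kP^k\sigma^-e_{11}e'_{01}\ell^\tau.
\end{align*}
Define $\sA^\tau,\sB^\tau$ by exchanging the species, and put $\sA=\sA^\sigma+\sA^\tau$ and $\sB=\sB^\sigma+\sB^\tau$. Let $\lambda=\nu(a-b)/2$ and $Y\ket{k;mm'}=\lambda\mathbf 1_{m=m'}\ket{k;mm'}$. Then $Y$ commutes with $X$. We claim that
\begin{equation}\label{eq:bulk}
\sA X^{-1}-X^{-1}\sB+\tfrac U4[P,L]=[Y,L].
\end{equation}

The two commutators are block diagonal, and the off-diagonal blocks of $\sA X^{-1}$ and $X^{-1}\sB$ agree. Indeed, up to exchanging the species, both operators have the following nonzero entries in these blocks, indexed by row and column $mm'$:
\[
\begin{array}{c|c}
\multicolumn{2}{c}{\text{block }(k,k+1),\text{ divided by }wp_kP^k}\\\hline
10,\ 10&\sigma^+\tau^+\\
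10,\ 00&\sigma^z\tau^+\\
11,\ 10&\sigma^+D^\tau\\
11,\ 00&\sigma^zD^\tau+D^\sigma\tau^z
\end{array}
\qquad\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{\text{block }(k+1,k),\text{ divided by }wq_kP^k}\\\hline
10,\ 10&-\beta^2\sigma^-\tau^-\\
00,\ 10&\beta\sigma^z\tau^-\\
10,\ 11&-\beta\sigma^-D^\tau\\
00,\ 11&\sigma^zD^\tau+D^\sigma\tau^z
\end{array}
\]
For the diagonal blocks put $\sG=\tau^+e'_{01}-\beta\tau^-e'_{10}$, so that $[\ell^\tau,\diag(d_0,d_1)]=(d_1-d_0)\sG$. Using $\alpha_k+\alpha_{k+1}=w\nu ab$ and $\gamma_{k-1}+\gamma_k=w\nu$, we find
\begin{align*}
(\sA X^{-1}-X^{-1}\sB)_{k,k}&=-\nu P^k\sigma^z(D^\sigma e_{00}+ab\,e_{11})\sG+(\sigma\leftrightarrow\tau),\\
\tfrac U4[P,L]_{k,k}&=\tfrac U2P^k\sigma^z(e_{00}+D^\sigma e_{11})\sG+(\sigma\leftrightarrow\tau),\\
[Y,L]_{k,k}&=\lambda P^k(e_{00}-D^\sigma e_{11})\sG+(\sigma\leftrightarrow\tau).
\end{align*}
Since $U=\nu\beta$, we have $\sigma^z(\frac U2-\nu D^\sigma)=\lambda$ and $\sigma^z(\frac U2D^\sigma-\nu ab)=-\lambda D^\sigma$. This proves \eqref{eq:bulk}.

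\smallskip\noindent\emph{Step 3: the boundaries.}
Write $\Omega[j:T]$ for $\Omega$ with $L_j$ replaced by $T_j$. We sum \eqref{eq:bulk} over the sites. The terms containing $Y$ telescope to zero, which leaves
\[
[H_0,\Omega]=\Omega[1:X^{-1}\sB]-\Omega[N:\sA X^{-1}].
\]
In $\bra{0^+}\sB^\sigma$, the first row $(1,\sigma^+)$ of $\ell^\sigma$ is replaced by
\[
(-\sigma^zD^\sigma,0)=a(1-n_\up)(1,\sigma^+)-b\,(1,\sigma^+)n_\up.
\]
In $\sA^\sigma\ket{0^+}$, the first column $(1,\beta\sigma^-)^T$ is replaced by
\[
(-\sigma^zD^\sigma,0)^T=a(1,\beta\sigma^-)^T(1-n_\up)-b\,n_\up(1,\beta\sigma^-)^T.
\]
Therefore $H'\Omega=\Omega H''$, where
\[
H'=H_0-\sum_s\big[a(1-n_{1,s})+b\,n_{N,s}\big],\qquad
H''=H_0-\sum_s\big[b\,n_{1,s}+a(1-n_{N,s})\big].
\]
Note that $H'=H-\frac\ii2\sum_FF^\dagger F-2\mL$.

The jump operators equal $\sqrt{\GL}\,\sigma_1^+$, $\sqrt{\GL}\,\tau_1^+$, $\sqrt{\GR}\,\sigma_N^-$ and $\sqrt{\GR}\,\tau_N^-$, up to signs depending only on the two particle numbers. Since $\Omega$ conserves both numbers, we may drop these signs when applying $\cL$ to $\Omega z^\cN\Omega^\dagger$. The four resulting operators commute with $\Omega$, by the form of the first row and column of $\ell^\sigma$ and $\ell^\tau$. Hence
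\[
\cL(\Omega z^\cN\Omega^\dagger)
=\Omega\Big[-\ii\big(H''-(H'')^\dagger\big)+\sum_s\big(\GL z^{-1}n_{1,s}+\GR z(1-n_{N,s})\big)\Big]z^\cN\Omega^\dagger.
\]
The bracket vanishes, because $-\ii(H''-(H'')^\dagger)=-\sum_s(\GR n_{1,s}+\GL(1-n_{N,s}))$ and $z=\GL/\GR$.

\smallskip\noindent\emph{Step 4: uniqueness.}
We have $\bra x\Omega\ket x=1$, and $\bra x\Omega\ket y=0$ unless $\sum_{i\le j}(x_i^s-y_i^s)\ge0$ for all $j$ and $s$. So $\Omega$ is triangular and invertible, and $\Omega z^\cN\Omega^\dagger$ is positive definite. Suppose $\cL^*T=0$. Then $\cL^*(T^\dagger T)=\sum_F[F,T]^\dagger[F,T]$. Pairing this with $\Omega z^\cN\Omega^\dagger$ shows that $T$ commutes with every $F$. The same applies to $T^\dagger$, and then $\cL^*T=0$ reduces to $[H,T]=0$. For $j<N$, the commutator $[c_{j,s},H]$ is $c_{j+1,s}$ plus a polynomial in the fermion operators at sites $1,\dots,j$. By induction $T$ commutes with all fermion operators, so it is a scalar. Thus the kernels of $\cL^*$ and $\cL$ are one-dimensional. \qed

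\subsection{The two-layer measure}\label{subsec:two layer}
We regard a pair of configurations $(x,y)$ as a word $\omega=(\omega_1,\dots,\omega_N)$ in the $16$ letters $\omega_j=(x_j^\up,x_j^\dw;y_j^\up,y_j^\dw)$. Let $L(\omega_j)=\bra{x_j}L\ket{y_j}$, an operator on the auxiliary space. Define
\[
\Omega(\omega)=\bra x\Omega\ket y=\bra{0^+}L(\omega_1)X\cdots XL(\omega_N)\ket{0^+},\qquad
\wt(\omega)=z^{|y|}|\Omega(\omega)|^2,
\]
where $|y|$ is the number of particles in $y$. Then $\PP_N(\omega)=\wt(\omega)/Z_N$ is a probability measure. Its $x$-marginal is the law of the occupation numbers in $\varrho_N$.

Bond $j$ joins the sites $j$ and $j+1$. Its \emph{heights} are $k_j^s=\sum_{i\le j}(x_i^s-y_i^s)$, and we write $k_j=k_j^\up$. Only the auxiliary states $\ket{k;mm'}$ with $(k+m,k+m')=(k_j^\up,k_j^\dw)$ contribute to $\Omega(\omega)$ at bond $j$. In particular, a word of nonzero weight satisfies
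\begin{equation}\label{eq:admissible}
k_j^s\ge0,\qquad|k_j^\up-k_j^\dw|\le1,\qquad k_N^s=0.
\end{equation}
We call bond $j$ \emph{regular} if $k_j^\up=k_j^\dw\ge1$. At a regular bond $X$ acts by the matrix $X^{(k_j)}$. At any other bond it acts by a sign.

A letter is \emph{paired} if $x_j^\up=x_j^\dw=\xi$ and $y_j^\up=y_j^\dw=\zeta$, and it is then denoted by $[\xi\zeta]$. The other twelve letters are \emph{defects}. Between two regular bonds, in the bases $(\ket{k^-},\ket{k^+})$, we have
\[
L([00])=\begin{pmatrix}a^2&0\\0&1\end{pmatrix},\quad
L([11])=\begin{pmatrix}b^2&0\\0&1\end{pmatrix},\quad
L([10])=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
L([01])=\begin{pmatrix}0&\beta^2\\0&0\end{pmatrix}.
\]
A defect between two regular bonds must have $x_j=y_j$ singly occupied, and then $L(\omega_j)=\pm\diag(-ab,1)$. So the scalar $\varphi(\omega_j)=v^TL(\omega_j)u$ is given by
\begin{equation}\label{eq:phi}
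\varphi([\xi\zeta])=(a\beta)^{1-\xi}(b\beta)^\zeta,\qquad\varphi(\text{defect})=0.
\end{equation}
Since $z|b|/|a|=B/A=g$, there is a constant $\Theta>0$ such that
\begin{equation}\label{eq:W}
z^{2\zeta}\,|\nu\varphi([\xi\zeta])|^2=Wg^{\xi+\zeta}\,\Theta^{\xi-\zeta},\qquad W=U^2|a|^2.
\end{equation}
The powers of $\Theta$ cancel in a product over all sites, because $k_N=0$.

For $i<i'$, write $T_{i,i'}=L(\omega_i)X\cdots XL(\omega_{i'})$, viewed as a matrix between the auxiliary states at the bonds $i-1$ and $i'$. The matrices $L([10])$ and $L([01])$ each have one nonzero entry. Hence, if $\omega_i=[10]$, $\omega_{i'}=[01]$, and the bonds $i-1$ and $i'$ are regular, then
\begin{equation}\label{eq:factor}
\Omega(\omega)=\Omega_-\cdot v^TT_{i,i'}u\cdot\Omega_+,
\end{equation}
where $\Omega_-$ depends only on the letters before $i$, and $\Omega_+$ only on the letters after $i'$.

\subsection{Estimates for the weights}\label{subsec:estimates}
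From now on $C$ and $c$ denote positive constants which do not depend on $N$ and may change from line to line. Let $\bar\omega_j=[x_j^\up y_j^\up]$ be the paired letter with the same $\up$ entries as $\omega_j$. A set of bonds \emph{covers} a site if that site is an endpoint of one of the bonds.

\begin{lemma}\label{lem:upper}
If $\omega$ satisfies \eqref{eq:admissible}, then
\begin{equation}\label{eq:expansion}
\|T_{i,i'}\|\le C\prod_{j=i}^{i'}|\varphi(\bar\omega_j)|\ \sum_SC^{|S|}\prod_{\substack{i\le j<i'\\j\notin S}}|\nu|k_j,
\end{equation}
where $S$ runs over the subsets of $\{i,\dots,i'-1\}$ that cover every defect strictly between $i$ and $i'$. Consequently, for every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that
\begin{equation}\label{eq:upper}
\wt(\omega)\le C_\varepsilon\,\varepsilon^{d(\omega)}\prod_{j=1}^NWg^{x_j^\up+y_j^\up}(k_j+C_\varepsilon)^2,
\end{equation}
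where $d(\omega)$ is the number of defects.
\end{lemma}

\begin{proof}
Expand each $X^{(k_j)}$ into its two terms in \eqref{eq:X}. For a term of the resulting sum, let $S$ consist of the bonds at which $E$ is chosen and the bonds which are not regular. A site strictly between $i$ and $i'$ which is not covered by $S$ lies between two factors $uv^T$. It contributes the scalar $\varphi(\omega_j)$, which is zero for a defect and is $\varphi(\bar\omega_j)$ otherwise. There are at most $2|S|+2$ other sites. Together with the bonds of $S$ they contribute at most $C^{|S|+1}$, since the entries of $L$ are bounded. The four values $\varphi([\xi\zeta])$ are nonzero, so \eqref{eq:expansion} follows.

Now take $i=1$ and $i'=N$. Every $S$ in the sum has $d(\omega)\le2|S|+2$, so $1\le\varepsilon^{d(\omega)/2-1}\varepsilon^{-|S|}$. Inserting this factor and summing over all subsets $S$ gives
\[
|\Omega(\omega)|\le C\varepsilon^{d(\omega)/2-1}\prod_{j=1}^N|\varphi(\bar\omega_j)|\prod_{j=1}^{N-1}\big(|\nu|k_j+C/\varepsilon\big).
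\]
We square this bound and use \eqref{eq:W} together with $z^{|y|}\le C^{d(\omega)}\prod_jz^{2y_j^\up}$. Renaming $\varepsilon$ gives \eqref{eq:upper}.
\end{proof}

\begin{lemma}\label{lem:paired}
There are an integer $k_\star\ge1$ and a complex function $\chi$ of two paired letters with the following property. Suppose that $\omega_i,\dots,\omega_{i'}$ are paired, and that the bonds $i-1,\dots,i'$ are regular with heights at least $k_\star$. Then
\[
v^TT_{i,i'}u=\prod_{j=i}^{i'}\varphi(\omega_j)\prod_{j=i}^{i'-1}\Big[(-1)^{k_j+1}\nu k_j\,
\exp\Big(\frac{\chi(\omega_j,\omega_{j+1})}{k_j}+O(k_j^{-2})\Big)\Big],
\]
where the implied constant depends only on the parameters \eqref{eq:assumption}.
\end{lemma}

\begin{proof}
Consider the row vectors $r_j=v^TL(\omega_i)X\cdots XL(\omega_j)$ and $\pi_j=v^TL(\omega_j)/\varphi(\omega_j)$, so that $\pi_ju=1$. When $r_ju\ne0$, put $\hat r_j=r_j/(r_ju)$. Then $\hat r_i=\pi_i$, and \eqref{eq:X} gives
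\begin{equation}\label{eq:recursion}
\frac{r_{j+1}}{r_ju}=(-1)^{k_j+1}\nu k_j\,\varphi(\omega_{j+1})\Big[\pi_{j+1}+\frac{\hat r_jEL(\omega_{j+1})}{\nu k_j\,\varphi(\omega_{j+1})}\Big].
\end{equation}
If $\|\hat r_j-\pi_j\|\le1$, the bracket is $\pi_{j+1}+O(1/k_j)$. For $k_\star$ large, induction therefore shows that $r_ju\ne0$ and $\|\hat r_j-\pi_j\|\le C/k_j\le1$ for all $j$. Now multiply \eqref{eq:recursion} by $u$. The bracket becomes
\[
1+\frac{\chi(\omega_j,\omega_{j+1})}{k_j}+O(k_j^{-2}),\qquad
\chi(\omega_j,\omega_{j+1})=\frac{\pi_jEL(\omega_{j+1})u}{\nu\,\varphi(\omega_{j+1})}.
\]
Taking the product over $j$ finishes the proof.
\end{proof}

\section{Asymptotics of the steady state}\label{sec:3}
Section \ref{subsec:proof ldp} finds the limit shape of the two layers and proves Theorem \ref{thm:ldp}. Sections \ref{subsec:defects} and \ref{subsec:proof local} compare the weights of words which differ in the bulk, and prove Theorem \ref{thm:local}. Section \ref{subsec:proof current} compares chains of consecutive lengths and proves Theorem \ref{thm:current}.

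\subsection{Large deviations: Proof of Theorem \ref{thm:ldp}}\label{subsec:proof ldp}
Define $\tf_N\in\cX$ from $y^\up$ as $f_N$ is defined from $x^\up$. Then $k_j=N(f_N-\tf_N)(j/N)$. Let $Q_N$ be the image of the measure $\wt/(WN^2)^N$ under $(f_N,\tf_N)$. The functional $\cF$ is lower semicontinuous on $\cX^2$, by the convexity of $\psi$ and Fatou's lemma.

\begin{proposition}\label{prop:ldp}
Let $\mathcal B_r$ be the ball of radius $r$ around $(f,\tf)\in\cX^2$. Then
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log Q_N(\mathcal B_r)
=\lim_{r\to0}\liminf_{N\to\infty}\frac1N\log Q_N(\mathcal B_r)=-\cF(f,\tf).
\]
\end{proposition}

\begin{proof}
\emph{Upper bound.} If $f\ge\tf$ fails or $f(1)\ne\tf(1)$, then $Q_N(\mathcal B_r)=0$ for small $r$ by \eqref{eq:admissible}. Otherwise we use \eqref{eq:upper}. Once the $\up$ entries are fixed, each site has one paired completion and three defective ones. So the sum of $\varepsilon^{d(\omega)}$ over the $\dw$ entries is $(1+3\varepsilon)^N$. By Mogulskii's theorem \cite[Theorem 5.1.2]{DZ}, the number of choices of $\up$ entries with profiles in $\mathcal B_r$ is at most
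\[
\exp\Big(-N\int_0^1\big[\psi(f')+\psi(\tf')\big]dt+N\epsilon(r)+o(N)\Big),
\]
where $\epsilon(r)\to0$ as $r\to0$. On $\mathcal B_r$ we have $\sum_j(x_j^\up+y_j^\up)=N(f(1)+\tf(1)+O(r))$ and
\[
\prod_{j=1}^N\Big(\frac{k_j+C_\varepsilon}N\Big)^2\le\exp\Big(2N\int_0^1\log(f-\tf+3r)\,dt+o(N)\Big).
\]
We let $N\to\infty$, then $r\to0$ using monotone convergence, and then $\varepsilon\to0$.

\emph{Lower bound.} Assume $\cF(f,\tf)<\infty$. For small $\delta>0$, define $(f^\delta,\tf^\delta)\in\cX^2$ by taking its derivative to be $(1,0)$ on $[0,\delta]$, to be $(0,1)$ on $[1-\delta,1]$, and to be $(f',\tf')\big(\frac{t-\delta}{1-2\delta}\big)$ in between. On the middle interval,
\[
(f^\delta-\tf^\delta)(t)=\delta+(1-2\delta)(f-\tf)\Big(\frac{t-\delta}{1-2\delta}\Big).
\]
So $(f^\delta,\tf^\delta)\to(f,\tf)$ and $\limsup\cF(f^\delta,\tf^\delta)\le\cF(f,\tf)$ as $\delta\to0$.

Consider the words of paired letters which begin with $\lfloor\delta N\rfloor$ letters $[10]$ and end with as many letters $[01]$. Let $M=N-2\lfloor\delta N\rfloor$, fix an integer $n$, and put $j_l=\lfloor lM/n\rfloor$. For $1\le l\le n$, we require the first $j_l$ middle letters to contain exactly $\lfloor Mf(j_l/M)\rfloor$ entries $\xi=1$ and exactly $\lfloor M\tf(j_l/M)\rfloor$ entries $\zeta=1$. By Stirling's formula and Jensen's inequality, there are at least
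\[
\exp\Big(-M\int_0^1\big[\psi(f')+\psi(\tf')\big]dt-o(N)\Big)
\]
such words. Their profiles are within $O(1/n+1/N)$ of $(f^\delta,\tf^\delta)$. In particular, for large $n$ and $N$, their heights exceed $\delta N/2$ in the middle part, and $\sum_{j<N}1/k_j=O(\log N)$.

For these words we apply \eqref{eq:factor} with $i=k_\star+1$ and $i'=N-k_\star$. The factors $\Omega_\pm$ do not depend on $N$. Up to nonzero constants, they are the products over $1\le k\le k_\star$ of the off-diagonal entries $\pm k\nu$ and $\pm(k\nu ab+ab-1)$ of $X^{(k)}$. The second entry vanishes only if $kU=a^{-1}+b^{-1}-a-b$. This is impossible, since the right-hand side has negative imaginary part. So $\Omega_\pm\ne0$, and Lemma \ref{lem:paired} and \eqref{eq:W} give
\[
\wt(\omega)=e^{O(\log N)}\prod_{j=1}^NWg^{x_j^\up+y_j^\up}\prod_{j=1}^{N-1}k_j^2.
\]
We sum over these words, and let $N\to\infty$ and then $n\to\infty$. For $\delta$ small in terms of $r$, this gives $\liminf N^{-1}\log Q_N(\mathcal B_r)\ge-\cF(f^\delta,\tf^\delta)$. Finally we let $\delta\to0$.
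\end{proof}

To describe the minimizer of $\cF$, put
\[
\rho=\cos^2\theta,\qquad
\tilde\rho=\frac{g^2\sin^2\theta}{\cos^2\theta+g^2\sin^2\theta},\qquad
\kappa=\frac{\sin\theta\cos\theta}{\theta'}.
\]
By \eqref{eq:theta} we have $\theta''=K^2(g^2-1)\sin\theta\cos\theta$, and hence
\begin{equation}\label{eq:identities}
\kappa'=\rho-\tilde\rho,\qquad(\log\cot\theta)'=-\frac1\kappa,\qquad(1-\rho)(1-\tilde\rho)=K^2\kappa^2.
\end{equation}
Let $f_*(t)=\int_0^t\rho$ and $\tf_*(t)=\int_0^t\tilde\rho$. Then $f_*-\tf_*=\kappa$, and $\kappa(t)$ is comparable to $\min(t,1-t)$.

\begin{lemma}\label{lem:minimizer}
The unique minimizer of $\cF$ is $(f_*,\tf_*)$, and $\cF(f_*,\tf_*)=2+2\log K$.
\end{lemma}

\begin{proof}
Put $p=\log(g^{-1}\cot^2\theta)$. Then
\[
\psi'(\rho)-\log g=p,\qquad\psi'(\tilde\rho)-\log g=-p,\qquad p'=-2/\kappa.
\]
Suppose $\cF(f,\tf)<\infty$, and let $\Phi=f-\tf-\kappa$. Bounding the convex functions $\psi$ and $-\log$ below by their tangent lines gives
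\[
\cF(f,\tf)-\cF(f_*,\tf_*)\ge\int_0^1(p\Phi'+p'\Phi)\,dt=0.
\]
There are no boundary terms, because $|\Phi(t)|\le\min(t,1-t)$ and $p$ has only logarithmic singularities. Since $\psi$ is strictly convex, equality forces $(f,\tf)=(f_*,\tf_*)$. For the minimal value, we use
\[
\psi(\rho)-\rho\log g=p\rho+\log(1-\rho),\qquad
\psi(\tilde\rho)-\tilde\rho\log g=-p\tilde\rho+\log(1-\tilde\rho).
\]
With \eqref{eq:identities}, these give $\cF(f_*,\tf_*)=\int_0^1p\kappa'\,dt+2\log K=2+2\log K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
As $\cX^2$ is compact, Proposition \ref{prop:ldp} gives the large deviation bounds for $Q_N$ on all open and all closed sets. Taking the whole space and using Lemma \ref{lem:minimizer}, we get
\begin{equation}\label{eq:Z rough}
Z_N=(WN^2)^Ne^{-N(2+2\log K)+o(N)}.
\end{equation}
So under $\PP_N$ the pair $(f_N,\tf_N)$ satisfies a large deviation principle with rate function $\cF-2-2\log K$. The statements about $f_N$ follow from the contraction principle and Lemma \ref{lem:minimizer}. Finally, \eqref{eq:upper} and \eqref{eq:Z rough} give $\PP_N(d(\omega)\ge rN)\le\varepsilon^{rN}C^N$ for every $\varepsilon\in(0,1)$ and all large $N$, with $C$ independent of $\varepsilon$. Every singly occupied site of $x$ is a defect, so the last assertion follows.
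\end{proof}

Let $\cT_N(r)$ be the set of words of nonzero weight such that $d(\omega)\le rN$ and $(f_N,\tf_N)$ is within distance $r$ of $(f_*,\tf_*)$. We have shown that, for each $r>0$ and all large $N$,
\begin{equation}\label{eq:typical}
\PP_N(\cT_N(r))\ge1-e^{-c(r)N}.
\end{equation}

\subsection{Absence of defects in the bulk: Proof of Theorem \ref{thm:local}(1)}\label{subsec:defects}
It suffices to prove Theorem \ref{thm:local} for small $\delta$. We fix $\delta$ so that $\kappa$ is strictly increasing on $[0,\delta]$ and strictly decreasing on $[1-\delta,1]$. Constants may now depend on $\delta$. We call a word \emph{clean} if there are sites
\begin{equation}\label{eq:anchors}
i\in[\tfrac\delta2N,\delta N),\qquad i'\in((1-\delta)N,(1-\tfrac\delta2)N],\qquad\omega_i=[10],\qquad\omega_{i'}=[01],
\end{equation}
with no defect between them. The next proposition implies Theorem \ref{thm:local}(1).

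\begin{proposition}\label{prop:clean}
A word is clean with $\PP_N$-probability $1-O(1/N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:typical}, we may restrict to $\omega\in\cT_N(r)$ for a small fixed $r$. Then the height $k_j$ rises across the first interval in \eqref{eq:anchors}, and falls across the second, by more than the number of defects. So sites satisfying \eqref{eq:anchors} exist. We choose the smallest such $i$ and the largest such $i'$. We have $k_j\ge cN$ for $i-1\le j\le i'$. The bonds adjacent to $i$ and $i'$ are regular, because $L([10])$ and $L([01])$ vanish on the auxiliary states with $m\ne m'$.

Suppose $\omega$ is not clean. Let $d\ge1$ be the number of defects between $i$ and $i'$, and let $n$ be the least number of bonds that cover them. Then $d\le2n$. Let $\omega'$ be obtained by replacing $\omega_j$ with $\bar\omega_j$ for $i<j<i'$. The words $\omega$ and $\omega'$ have the same heights $k_j$ and the same factors $\Omega_\pm$ in \eqref{eq:factor}. We apply \eqref{eq:expansion} to $\omega$ and Lemma \ref{lem:paired} to $\omega'$. Since $\sum_{i\le j<i'}1/k_j\le C$, this gives
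\[
|\Omega(\omega)|\le C|\Omega(\omega')|\sum_S(C/N)^{|S|},
\]
where $S$ runs over the sets covering the $d$ defects. Each such $S$ contains a covering set obtained by choosing one of the two bonds at each defect. There are at most $2^d$ such choices, and each has at least $n$ bonds. So for large $N$ the sum is at most $2^d(C/N)^n(1+C/N)^N$. The factors $z^{|y|}$ for the two words have ratio at most $C^d$. Therefore
\[
\wt(\omega)\le(C/N^2)^n\wt(\omega').
\]

The word $\omega'$ determines $i$ and $i'$. Given $\omega'$ and $n$, there are at most $(16N)^n$ words $\omega$: one chooses $n$ bonds, and then the $\dw$ entries at their endpoints. Summing over $\omega'$ and $n$, we see that the words of $\cT_N(r)$ which are not clean have total weight at most $Z_N\sum_{n\ge1}(C/N)^n$.
\end{proof}

\subsection{Local statistics: Proof of Theorem \ref{thm:local}(2)}\label{subsec:proof local}
Choose $r_N\to0$ slowly enough that $\PP_N(\cT_N(r_N))\to1$. Let $\cG_N$ be the set of clean words in $\cT_N(r_N)$, so that $\PP_N(\cG_N)\to1$. In this subsection, error terms are uniform over $\omega\in\cG_N$ and over sets $V\subset\Lambda_N$ of bounded size.

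\begin{lemma}\label{lem:ratio}
Let $\omega\in\cG_N$. Obtain $\omega'$ by replacing the letters $[\xi_j\zeta_j]$ of $\omega$, for $j\in V$, with paired letters $[\xi'_j\zeta'_j]$ such that $\sum_V\xi'_j=\sum_V\xi_j$ and $\sum_V\zeta'_j=\sum_V\zeta_j$. Put $\Delta_j=(\xi'_j-\xi_j)-(\zeta'_j-\zeta_j)$. Then
\[
\frac{\Omega(\omega')}{\Omega(\omega)}=(1+o(1))\prod_{j\in V}\big((-1)^j\cot\theta_j\big)^{\Delta_j}.
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:factor} and Lemma \ref{lem:paired} to both words, with sites $i,i'$ which show that $\omega$ is clean. The products of the $\varphi$'s agree by \eqref{eq:phi}. The height difference $k'_l-k_l=\sum_{j\le l}\Delta_j$ is bounded, and vanishes for $l\notin\Lambda_N$. All heights between $i$ and $i'$ are at least $cN$, so the sums of the exponents in Lemma \ref{lem:paired} differ by $O(1/N)$. Since $\sum_j\Delta_j=0$, the signs contribute
\[
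(-1)^{\sum_l(k'_l-k_l)}=(-1)^{\sum_jj\Delta_j}.
\]
Finally $k_l=N(\kappa(l/N)+o(1))$, so by \eqref{eq:identities},
\[
\log\prod_l\frac{k'_l}{k_l}
=\sum_{j\in V}\Delta_j\int_{j/N}^{1-\delta}\frac{dt}{\kappa(t)}+o(1)
=\sum_{j\in V}\Delta_j\log\cot\theta_j+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
For any paired letters $[\xi_j\zeta_j]$, $j\in V$,
\[
\PP_N\big(\omega_j=[\xi_j\zeta_j]\text{ for all }j\in V\big)
=\prod_{j\in V}\Big[\rho^{\xi_j}(1-\rho)^{1-\xi_j}\,\tilde\rho^{\,\zeta_j}(1-\tilde\rho)^{1-\zeta_j}\Big](j/N)+o(1).
\]
\end{lemma}

\begin{proof}
Let $\cE$ and $\cE'$ be the events that the letters on $V$ form two paired patterns related as in Lemma \ref{lem:ratio}. Put $\Pi=\prod_j(\cot\theta_j)^{2\Delta_j}$, which is bounded above and below. The replacement maps $\cE\cap\cG_N$ injectively into $\cE'$, so $\PP_N(\cE')\ge\Pi\,\PP_N(\cE)-o(1)$. Exchanging the two patterns gives the reverse inequality. Hence
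\begin{equation}\label{eq:exchange}
\PP_N(\cE')=\Pi\,\PP_N(\cE)+o(1).
\end{equation}

Now let $\cE_1$ and $\cE_0$ correspond to two paired patterns on $V$ which differ only in that $\xi_l=1$ in the first and $\xi_l=0$ in the second. For $j\in\Lambda_N\setminus V$, we apply \eqref{eq:exchange} to $V\cup\{j\}$ and sum over $\zeta_j$. As $\omega_j$ is paired with probability $1-o(1)$, this gives
\[
\cot^2\theta_j\ \PP_N(\cE_1,\,x_j^\up=0)=\cot^2\theta_l\ \PP_N(\cE_0,\,x_j^\up=1)+o(1).
\]
We sum over $j$ and divide by $N$. On $\cG_N$, both $N^{-1}\sum_j(1-x_j^\up)\cot^2\theta_j$ and $N^{-1}\sum_jx_j^\up$ converge to $\int_\delta^{1-\delta}\cos^2\theta\,dt>0$. Therefore
\[
\PP_N(\cE_1)=\cot^2\theta_l\ \PP_N(\cE_0)+o(1),\qquad\text{where}\quad\cot^2\theta=\frac\rho{1-\rho}.
\]
For two patterns which differ only in $\zeta_l$, the same argument applies with $\tan$ in place of $\cot$. It uses $(1-\tilde\rho)\tan^2\theta=g^{-2}\tilde\rho$, and yields the ratio $g^2\tan^2\theta_l$, which is the value of $\tilde\rho/(1-\tilde\rho)$ at $l/N$. The paired patterns on $V$ have total probability $1-o(1)$, so these ratios determine their probabilities up to $o(1)$.
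\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(2)]
Let $O$ be the operator in the statement. If $|I|\ne|I'|$, then $\langle O\rangle_N=0$ because $\varrho_N$ commutes with $\cN$. Assume $|I|=|I'|$. Let $\cE$ be the event that $x$ is empty on $I$, is doubly occupied on $I'$, and has $x_j^\up=1$ on $I''$. Outside $\cE$ we have $O\ket x=0$. On $\cE$ we have $O\ket x=\epsilon(x)\ket{x'}$, where $\epsilon(x)=\pm1$ and $x'$ is obtained by filling $I$ and emptying $I'$. With $\omega=(x,y)$ and $\omega'=(x',y)$, Theorem \ref{thm:mpa} gives
\[
\langle O\rangle_N=\frac1{Z_N}\sum_{\omega\in\cE}\epsilon(x)\,z^{|y|}\,\Omega(\omega)\,\overline{\Omega(\omega')}.
\]
The map $\omega\mapsto\omega'$ is injective. By the Cauchy--Schwarz inequality, the words outside $\cG_N$ contribute at most $(1-\PP_N(\cG_N))^{1/2}=o(1)$.

For $\omega\in\cG_N$, every site of $\Lambda_N$ is empty or doubly occupied in $x$. In
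\[
\eta_j^\dagger\eta_l=(-1)^{j+l}(c_{j,\up}^\dagger c_{l,\up})(c_{j,\dw}^\dagger c_{l,\dw})
\]
the two hops then pass equally many particles, so their fermionic signs cancel. Thus $\epsilon(x)=\prod_{j\in I\cup I'}(-1)^j$, which cancels the sign in Lemma \ref{lem:ratio}. We obtain
\[
\langle O\rangle_N=\PP_N(\cE)\prod_{j\in I}\cot\theta_j\prod_{j\in I'}\tan\theta_j+o(1).
\]
By Lemma \ref{lem:product}, $\PP_N(\cE)=\prod_{j\in I}\sin^2\theta_j\prod_{j\in I'\cup I''}\cos^2\theta_j+o(1)$, and the result follows.
\end{proof}

\subsection{The current: Proof of Theorem \ref{thm:current}}\label{subsec:proof current}
We first sharpen \eqref{eq:Z rough} to a ratio limit.

\begin{proposition}\label{prop:ratio}
As $N\to\infty$, we have $Z_N/Z_{N-1}\sim WN^2/K^2$.
\end{proposition}

\begin{proof}
Let $j=\lfloor N/2\rfloor$. Inserting the letter $[00]$ at position $j$ is a bijection from the words of length $N-1$ to the words of length $N$ with $\omega_j=[00]$. Suppose that the shorter word is in $\cG_{N-1}$, or that the longer word is in $\cG_N$. Then \eqref{eq:factor}, Lemma \ref{lem:paired} and \eqref{eq:W} show that the insertion multiplies the weight by
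\[
(1+O(1/N))\,Wk_j^2=(1+o(1))\,WN^2\kappa(\tfrac12)^2.
\]
Summing over each of these two sets of words gives
\begin{align*}
Z_N\,\PP_N(\omega_j=[00])&\ge(1-o(1))\,WN^2\kappa(\tfrac12)^2Z_{N-1},\\
Z_N\big(\PP_N(\omega_j=[00])-o(1)\big)&\le(1+o(1))\,WN^2\kappa(\tfrac12)^2Z_{N-1}.
\end{align*}
By Lemma \ref{lem:product} and \eqref{eq:identities}, $\PP_N(\omega_j=[00])\to K^2\kappa(\frac12)^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:current}]
For an auxiliary basis state $\ket e$, consider the sum
\[
\sum_\omega z^{|y|}\,\big|\bra eXL(\omega_1)X\cdots XL(\omega_N)\ket{0^+}\big|^2.
\]
It equals $Z_N$ for $\ket e=\ket{0;00}$. We call it $Z'_N$ for $\ket{0;01}$ or $\ket{0;10}$, which give the same value by symmetry, and $Z''_N$ for $\ket{0;11}$. The operator $X$ fixes the first three of these states.

We decompose according to the first letter, using the entries of $\ell^\sigma$ and $\ell^\tau$. A species with auxiliary label $0$ keeps it with total weight $1+z$, and changes it with weight $1$. A species with label $1$ keeps it with total weight $\omega_0=|a|^2+z|b|^2$, and changes it with weight $z|\beta|^2$. Therefore
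\begin{align}
Z_N&=(1+z)^2Z_{N-1}+2(1+z)Z'_{N-1}+Z''_{N-1},\label{eq:rec1}\\
Z'_N&=(1+z)z|\beta|^2Z_{N-1}+\big((1+z)\omega_0+z|\beta|^2\big)Z'_{N-1}+\omega_0Z''_{N-1}.\label{eq:rec2}
\end{align}
The condition $x_1^\up=0$ forces $y_1^\up=0$. In the same way we get
\begin{equation}\label{eq:rec3}
Z_N\langle1-n_{1,\up}\rangle_N=(1+z)Z_{N-1}+Z'_{N-1}.
\end{equation}
Comparing \eqref{eq:rec1} and \eqref{eq:rec2} term by term gives $Z'_N\le CZ_N$. By Proposition \ref{prop:ratio}, both $Z_{N-1}$ and $Z'_{N-1}$ are therefore $O(N^{-2}Z_N)$. Now \eqref{eq:rec1} gives $Z''_{N-1}\sim Z_N$, and then \eqref{eq:rec2} gives $Z'_N\sim\omega_0Z_N$. Substituting into \eqref{eq:rec3}, we obtain
\[
J_N\sim\GL(1+z+\omega_0)\frac{Z_{N-1}}{Z_N}\sim\frac{\GL(1+z+\omega_0)K^2}{WN^2}.
\]
Finally, $\GL(1+z+\omega_0)=\GL^2R$ and $W=U^2\GL^2A^2/4$, while \eqref{eq:K} gives $K=\pi A/(2\agm(A,B))$. Hence $N^2J_N\to\pi^2R/(U^2\agm(A,B)^2)$.
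\end{proof}

\begin{thebibliography}{99}

\bibitem{BCY}
G.~Barraquand, I.~Corwin, and Z.~Yang.
\newblock Stationary measures for integrable polymers on a strip.
\newblock {\em Invent. Math.}, 237:1567--1641, 2024.

\bibitem{BZ}
W.~Bryc and P.~Zatitskii.
\newblock A two-line representation of stationary measure for open {TASEP}.
\newblock {\em Electron. J. Probab.}, 29, 2024.

\bibitem{BP}
B.~Bu\v{c}a and T.~Prosen.
\newblock Connected correlations, fluctuations and current of magnetization in the steady state of boundary driven {XXZ} spin chains.
\newblock {\em J. Stat. Mech. Theory Exp.}, 023102, 2016.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem{DEHP}
B.~Derrida, M.~Evans, V.~Hakim, and V.~Pasquier.
\newblock Exact solution of a {1D} asymmetric exclusion model using a matrix formulation.
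\newblock {\em J. Phys. A}, 26:1493--1517, 1993.

\bibitem{DLS}
B.~Derrida, J.~Lebowitz, and E.~Speer.
\newblock Large deviation of the density profile in the steady state of the open symmetric simple exclusion process.
\newblock {\em J. Stat. Phys.}, 107:599--634, 2002.

\bibitem{ED}
C.~Enaud and B.~Derrida.
\newblock Large deviation functional of the weakly asymmetric exclusion process.
\newblock {\em J. Stat. Phys.}, 114:537--562, 2004.

\bibitem{Fri}
A.~Frigerio.
\newblock Stationary states of quantum dynamical semigroups.
\newblock {\em Comm. Math. Phys.}, 63:269--276, 1978.

\bibitem{PP}
V.~Popkov and T.~Prosen.
\newblock Infinitely dimensional {Lax} structure for the one-dimensional {Hubbard} model.
\newblock {\em Phys. Rev. Lett.}, 114:127201, 2015.

\bibitem{Pro11}
T.~Prosen.
\newblock Exact nonequilibrium steady state of a strongly driven open {XXZ} chain.
\newblock {\em Phys. Rev. Lett.}, 107:137201, 2011.

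\bibitem{Pro14}
T.~Prosen.
\newblock Exact nonequilibrium steady state of an open {Hubbard} chain.
\newblock {\em Phys. Rev. Lett.}, 112:030603, 2014. arXiv:1310.4420.

\bibitem{Pro15}
T.~Prosen.
\newblock Matrix product solutions of boundary driven quantum chains.
\newblock {\em J. Phys. A}, 48:373001, 2015.

\bibitem{PZ}
T.~Prosen and M.~\v{Z}nidari\v{c}.
\newblock Diffusive high-temperature transport in the one-dimensional {Hubbard} model.
\newblock {\em Phys. Rev. B}, 86:125118, 2012.

\bibitem{SRZ}
K.~Stannigel, P.~Rabl, and P.~Zoller.
\newblock Driven-dissipative preparation of entangled states in cascaded quantum-optical networks.
\newblock {\em New J. Phys.}, 14:063014, 2012.

\bibitem{TBCJ}
J.~Tindall, B.~Bu\v{c}a, J.~Coulthard, and D.~Jaksch.
\newblock Heating-induced long-range $\eta$ pairing in the {Hubbard} model.
\newblock {\em Phys. Rev. Lett.}, 123:030603, 2019.

\bibitem{Yang}
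C.~N. Yang.
\newblock $\eta$ pairing and off-diagonal long-range order in a {Hubbard} model.
\newblock {\em Phys. Rev. Lett.}, 63:2144--2147, 1989.

\bibitem{YLBRC}
M.~Yao, A.~Lingenfelter, R.~Belyansky, D.~Roberts, and A.~Clerk.
\newblock Hidden time reversal in driven {XXZ} spin chains: exact solutions and new dissipative phase transitions.
\newblock {\em Phys. Rev. Lett.}, 134:130404, 2025.

\bibitem{Zhang}
X.~Z. Zhang.
\newblock Single-site dissipation stabilizes a superconducting nonequilibrium steady state in a strongly correlated system.
\newblock {\em arXiv preprint arXiv:2602.00452}, 2026.

\end{thebibliography}
\end{document}
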